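\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Well-posedness for the $\al$-patch model and the\\ QG sharp front below $H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

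\begin{abstract}
We prove that for $0<\al\le1$ the $\al$-patch problem is locally well-posed for boundaries of class $H^s$ with $s>\frac32+\frac\al4$. For the QG sharp front this means $s>\frac74$. The flow is Lipschitz in $L^2$, and we show that this property fails for every $s<\frac32+\frac\al4$. For $1<\al<2$ we obtain well-posedness when $s>\frac54+\frac\al2$.
\end{abstract}

\section{Introduction}

The generalized quasi-geostrophic equations describe a scalar $\theta$ carried by an incompressible planar flow:
\begin{equation}\label{gsqg}
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \theta=-(-\Delta)^{1-\al/2}\psi .
\end{equation}
For $\al=0$ this is the 2-D Euler equation. For $\al=1$ it is the QG equation, a model of temperature fronts with close analogies to 3-D Euler \cite{CMT}. An $\al$-patch is a solution which equals one constant inside a simple closed curve and another constant outside it.

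Smooth Euler patches stay smooth for all time \cite{Ch,BC}. For $\al>0$ the local theory began with the $C^\infty$ fronts of Rodrigo \cite{R} and of C\'ordoba, Fontelos, Mancho and Rodrigo \cite{CFMR}. Gancedo \cite{G} constructed patches with boundary in $H^k$, $k\ge3$, for $0<\al\le1$, and proved uniqueness for $\al<1$. Uniqueness for $\al=1$ was obtained in \cite{CCG}, and existence for $1<\al<2$ in \cite{CCCGW}.

The regularity has since been lowered several times. Gancedo and Patel \cite{GP} reached $H^2$ for $\al<1$ and $H^3$ for $1<\al<2$. For $\al=1$, Gancedo, Nguyen and Patel \cite{GNP} reached $H^s$ with $s>2$. Chen and Sun \cite{CS} recently reached $H^2$ for $\al=1$, and proved uniqueness in $H^2$ for $\al<1$. For the related problem of fronts which are graphs over the whole line, Ai and Avadanei \cite{AA1,AA2} proved well-posedness for $s\ge\frac{3+\al}2$ if $\al\ne1$ and for $s>2$ if $\al=1$. These results rest on energy estimates and Sobolev embedding. The scaling exponent is $s=\frac32$.

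The contour equation is also dispersive, a fact used by Kiselev and Luo \cite{KL} to prove ill-posedness in spaces not based on $L^2$. Here we use dispersion to go below all the exponents above. We prove existence, uniqueness and continuous dependence for arbitrary simple closed curves of class $H^s$ when
\begin{equation}\label{sal}
s>s_\al=\begin{cases}\frac32+\frac\al4,&0<\al\le1,\\[2pt] \frac54+\frac\al2,&1<\al<2,\end{cases}
\end{equation}
together with Lipschitz dependence in $L^2$ (Theorem \ref{main}). For $0<\al\le1$ we show that Lipschitz dependence in $L^2$ fails for every $s<s_\al$, even near the circle (Theorem \ref{sharp}). The exponent is optimal in this sense. We do not settle the endpoint $s=s_\al$, the optimality of $s_\al$ for $\al>1$, or whether a weaker form of well-posedness holds for $\frac32<s<s_\al$.

We parametrize the curve with constant speed, following Hou, Lowengrub and Shelley \cite{HLS} and \cite{G}. The tangent angle then solves a dispersive equation with a transport term. Its energy estimates need only $\al/2$ derivatives of the angle in $L^2_tL^\infty_x$. They are the analogue for closed curves of the balanced estimates of \cite{AA1,AA2}; see also the continuation criterion in \cite{GP}. The difficulty is to control this norm by a Strichartz estimate with an arbitrarily small loss, since the transport coefficient is far from $C^2$.

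This takes two steps. In Section 4 we prove a Strichartz estimate which assumes only a bound on the second space derivative of solutions of the eikonal equation. It uses no parametrix. It combines bilinear virial identities, in the spirit of Planchon and Vega \cite{PV} and Ifrim and Tataru \cite{IT}, with the induction on scales of Bourgain and Guth \cite{BG}. In Section 5 we verify the hypothesis by writing the second derivative of the transport coefficient as a time derivative along rays. This idea appears in the work of Smith and Tataru \cite{ST} on wave equations and of Ai \cite{A} on water waves.

\section{The Contour Equation}

We identify $\R^2$ with $\mathbb C$ and write $\T=\R/2\pi\mathbb Z$, $D=-i\p_x$, $v\wedge w=\det(v,w)$, and $\|\cdot\|_p$ for the norm of $L^p(\T)$. The letters $K,N$ denote powers of two. The smooth Littlewood--Paley piece $g_K=P_Kg$ has frequencies $K/2\le|\xi|\le2K$, and $g_{\le K}=P_{\le K}g$ includes the mean.

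Let $z(t,x)$, $x\in\T$, parametrize the boundary counterclockwise. After rescaling time, and reflecting the plane if necessary, the patch problem for \eqref{gsqg} is (see \cite{G,CCCGW})
\begin{equation}\label{cde}
z_t=\cK z_x+\lambda z_x,\qquad \cK g(x)=\int_\T\big(g(x)-g(x')\big)k(x,x')\,dx',\qquad k=|z(x)-z(x')|^{-\al}.
\end{equation}
The real function $\lambda$ is arbitrary and affects only the parametrization.

Fix an integer $m\ge10$. We call a solution \emph{regular} if $\|z\|_{H^m}$ and the arc-chord constant $\sup_{x,|y|\le\pi}|y|/|z(x)-z(x-y)|$ are bounded. We use the following result of \cite{G} for $0<\al\le1$ and \cite{CCCGW} for $1<\al<2$: \emph{every curve for which these two quantities are finite is the initial value of a regular solution, on a time interval depending only on them.}

\medskip
\noindent\textbf{Graphs.} A \emph{chart} is a smooth embedding $(x,r)\mapsto z_*(x)+r\bn(x)$ of $\T\times[-r_0,r_0]$. Every simple closed $C^1$ curve is a graph $z=z_*+\vp\bn$, $|\vp|<r_0$, in some chart: take for $\bn$ a smooth transversal field and for $z_*$ a mollification of the curve. For graphs, \eqref{cde} becomes
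\begin{equation}\label{graph}
\vp_t=\cV(\vp)=\frac{\cK z_x\wedge z_x}{\bn\wedge z_x}.
\end{equation}
The denominator is the Jacobian of the chart. The function $|y|^\al k(x,x-y)$ is a smooth function of the difference quotient of $z$, and $\|z_x-z_x(\cdot-y)\|_2\ls|y|^{\min(1,s-1)}\|z\|_{H^s}$. Hence, for $s>\max(\frac32,\al)$,
\begin{equation}\label{Vsmooth}
\cV:H^s\cap\{|\vp|<r_0\}\to L^2\ \text{ is smooth, with derivatives bounded on bounded sets.}
\end{equation}
Note that $s_\al>\max(\frac32,\al)$.

In Sections 2, 3 and 5 we consider a regular solution which is a graph in a fixed chart, with $\|\vp\|_{C^1}\le M$. Implicit constants may depend on the chart, on $M$ and on the exponents, but not on higher norms.

\medskip
\noindent\textbf{The tangent angle.} Reparametrize the curve with constant speed, so that
$$z_x=\ell(t)e^{i(x+\vt(t,x))},\qquad \ell\in\mathbb C,\qquad \int_\T\vt\,dx=0 .$$
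Then $|\ell|\approx1$, $\|\vt\|_\infty\ls1$, and the arc-chord constant is $O(1)$. By the usual estimates for changes of variable, for $s>\frac32$ a bound for $\vp$ in $H^s$ is equivalent to a bound for $\vt$ in $H^{s-1}$. The chain rule and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{tameq}
1+\|\vp\|_{H^m}\approx1+\|\vt\|_{H^{m-1}} .
\end{equation}

For a function $g$ on $\R$, let $\delta g=\delta_{x,y}g\in C[0,1]$ be the function $\tau\mapsto g(x-\tau y)-g(x)$. For $f\in C[0,1]$ put $\av f=\int_0^1f\,d\tau$ and $\zeta(f)=\av{e^{if}}$. With
$$f=\delta(x+\vt)=\delta\vt-\tau y,\qquad G(\zeta)=\frac{\Re\zeta}{|\zeta|^{\al+2}},\qquad d\mu=-\al\frac{\operatorname{sgn}y}{|y|^{1+\al}}\,dy,$$
we have
$$z(x)-z(x-y)=yz_x(x)\zeta(f),\qquad (\p_xk)(x,x-y)\,dy=|\ell|^{-\al}G(\zeta(f))\,d\mu .$$
Since $|\zeta(f)|\gtrsim1$ for $|y|\le\pi$, we may modify $G$ near $0$ so that it is smooth and still satisfies $G(\bar\zeta)=G(\zeta)$. We remove the factor $|\ell|^{-\al}$ from $k$ by a bi-Lipschitz change of the time variable.

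Differentiate \eqref{cde} in $x$ and integrate by parts in $x'=x-y$. This gives
$$z_{xt}=\lambda_xz_x+\lim_{\ep\to0}\Big[\Big(\lambda+2\ep^{1-\al}+\int_{\ep<|y|<\pi}k\,dy\Big)z_{xx}+\int_{\ep<|y|<\pi}\big(z_x(x)-z_x(x-y)\big)\p_xk\,dy\Big].$$
Set $a=\lambda+\int_{|y|<\pi}(k-|y|^{-\al})dy$, so that $a_x=\lambda_x+\int_{|y|<\pi}(G-1)d\mu$, and define
$$\Phi(f)=G(\zeta(f))\cos f(1)-1,\qquad \tilde\Phi(f)=f(1)-G(\zeta(f))\sin f(1).$$
The functional $\Phi$ is even and vanishes to second order at $f=0$. The functional $\tilde\Phi$ is odd and vanishes to third order. Write $\equiv$ for equality up to a function of $t$. We divide the equation for $z_{xt}$ by $z_x$. The real part gives
\begin{equation}\label{ax}
\lambda_x\equiv\int_{|y|<\pi}(\cos f(1)-1)G\,d\mu,\qquad a_x\equiv\int_{|y|<\pi}\Phi(f)\,d\mu .
\end{equation}
The imaginary part, after an integration by parts in $\int f(1)d\mu$, gives
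$$\vt_t\equiv a(1+\vt_x)+\int_{|y|<\pi}\frac{\vt_x(x)-\vt_x(x-y)}{|y|^\al}dy+\int_{|y|<\pi}\tilde\Phi(f)\,d\mu .$$
At integers $\xi$, the symbol of the first integral is $i$ times
\begin{equation}\label{symb}
\xi\int_{-\pi}^\pi\frac{1-\cos\xi y}{|y|^\al}dy=\om(\xi)+c\xi+2\al\int_\pi^\infty\frac{\sin\xi y}{y^{1+\al}}dy,\qquad \om(\xi)=c_\al\,\xi\int_1^{|\xi|}r^{\al-2}dr,
\end{equation}
where $c_\al>0$. The function $\om$ is odd, $\om''(\xi)=\al c_\al\xi^{\al-2}$ for $\xi>0$, and $\om(r\xi)-r^\al\om(\xi)$ is linear in $\xi$ for each $r>0$. We absorb $c$ into $a$, and translate the parameter by a function of $t$ so that $a$ has mean zero. We arrive at
\begin{equation}\label{angle}
\vt_t\equiv i\om(D)\vt+a\vt_x+F,\qquad F=a+\mathcal M\vt+\int_{|y|<\pi}\tilde\Phi(f)\,d\mu,
\end{equation}
where $\mathcal M$ is convolution with a fixed finite measure.

\section{Energy estimates}

With $f$ as above, define
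$$o_0(y)=\sup_x\|f\|_{C[0,1]},\qquad B_0(t)^2=\int_{|y|<\pi}o_0(y)^2\,|d\mu| .$$
The function $o_0$ is nondecreasing in $|y|$, and $|y|\le o_0\ls1$. Therefore $1+\|\vt\|_{C^{\al/2}}\ls B_0$. By \eqref{ax},
\begin{equation}\label{lip}
\|a_x\|_\infty+\|\lambda_x\|_\infty\ls B_0^2 .
\end{equation}

\begin{prop}\label{energy}
Let $\al/2\le\sigma\le m-1$ and $e_K=(\p_t-i\om(D)-a\p_x)\vt_K$. Then
\begin{equation}\label{eK}
\Big(\sum_{K\ge1}K^{2\sigma}\|e_K\|_2^2\Big)^{1/2}\ls B_0^2\,(1+\|\vt\|_{H^\sigma}),
\end{equation}
and $1+\|\vt(t)\|_{H^\sigma}\ls(1+\|\vt(0)\|_{H^\sigma})\exp\big(C\int_0^tB_0^2\big)$.
\end{prop}

\begin{proof}
By Taylor's formula, $\Phi$ and $\tilde\Phi$ are finite sums of averages of products $f(\tau_1)\cdots f(\tau_d)\Theta$, with $d=2$ and $d=3$ respectively. Here $\Theta$ is a smooth function of $rf(\tau_j)$, $rf(1)$ and $\zeta(rf)$, where $0\le r\le1$. For $\varrho\ge0$, the tame product and composition estimates bound the $H^\varrho_x$ norm of such a product by $C(o_0^{d-1}d_\varrho+o_0^d)$, where
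$$d_\varrho(y)^2=\sup_\tau\|f(\tau)\|_{H^\varrho_x}^2\ls y^2+\sum_\xi\min(1,|\xi y|)^2|\xi|^{2\varrho}|\hat\vt(\xi)|^2 .$$
Both $\sup_yd_\sigma^2$ and $\int d_{\sigma-\al/2}^2|d\mu|$ are $O((1+\|\vt\|_{H^\sigma})^2)$. We integrate in $y$, using Cauchy--Schwarz for $\Phi$, and obtain
\begin{equation}\label{aF}
\|a_x\|_{H^{\sigma-\al/2}}\ls B_0(B_0+\|\vt\|_{H^\sigma}),\qquad \Big\|\int\tilde\Phi\,d\mu\Big\|_{H^\sigma}\ls B_0^2(1+\|\vt\|_{H^\sigma}).
\end{equation}
The term $o_0^d$ can in fact be dropped: treat the value of $\Theta$ at $f=0$ as a constant factor, and use $\|\Theta-\Theta|_{f=0}\|_{H^\varrho}\ls d_\varrho$. The first bound then improves to
\begin{equation}\label{aa}
\|a_x\|_{H^{\sigma-\al/2}}\ls B_0(1+\|\vt\|_{H^\sigma}).
\end{equation}

Now $e_K=P_KF+[P_K,a\p_x]\vt$, and the first term is controlled by \eqref{aF} and \eqref{aa}. Put $a^h=a-a_{\le K/8}$, so that $K\|a^h\|_\infty+\|a^h_x\|_\infty\ls B_0^2$. The commutator equals
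$$[P_K,a_{\le K/8}\p_x]\vt-a^h\p_x\vt_K+\p_xP_K(a^h\vt_{>K})-P_K(a^h_x\vt_{>K})+P_K(a^h\p_x\vt_{\le K}).$$
The first four terms have $L^2$ norm $O(B_0^2\sum_{K'\ge K/8}\|\vt_{K'}\|_2)$. The last has norm $O(K^{1-\al/2}B_0\|a^h\|_2)$. Summation with \eqref{aa} gives \eqref{eK}. The last assertion follows from $\frac d{dt}\|\vt_K\|_2\le\|a_x\|_\infty\|\vt_K\|_2+\|e_K\|_2$ and Gronwall's inequality.
\end{proof}

\begin{prop}\label{stab}
Let $\vp,\tilde\vp$ be regular solutions of \eqref{graph} on $[0,T]$, bounded by $M$ in $C^1$ and by $M'$ in $H^m$. If $\|\tilde\vp(0)-\vp(0)\|_2$ is small enough in terms of $M'$ and $T$, then
$$\|\tilde\vp(t)-\vp(t)\|_2\le C\exp\Big(C\int_0^tB_0^2\Big)\|\tilde\vp(0)-\vp(0)\|_2,$$
where $B_0$ refers to $\vp$ and $C$ does not depend on $M'$. In particular, regular solutions are unique.
\end{prop}

\begin{proof}
The expression $\mathcal E(z)=(z_t-\cK z_x)\wedge z_x$ transforms as a density under time-dependent reparametrizations. We claim that at a solution of \eqref{cde} its derivative in a direction $w$ is
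\begin{equation}\label{lin}
\rho_t-\p_x(\cK\rho+\lambda\rho),\qquad \rho=w\wedge z_x .
\end{equation}
Let $\dot\cK$ be the variation of $\cK$. Direct differentiation gives $\rho_t-\p_x(\lambda\rho)$ minus
$$\p_x(w\wedge\cK z_x)+\cK w_x\wedge z_x-w_x\wedge\cK z_x+\dot\cK z_x\wedge z_x,$$
so we must show that this sum is $\p_x\cK\rho$. By dominated convergence we may replace $k$ by $(|z-z'|^2+\ep^2)^{-\al/2}$, where primes denote evaluation at $x'$. With $W=w-w'$, the identity to be proved is
$$\p_x\int(W\wedge z_x')k\,dx'=\int\Big[(w_x\wedge z_x'-w_x'\wedge z_x)k+(z_x\wedge z_x')\,W\cdot\nabla k\Big]dx' .$$
An integration by parts turns $-(w_x'\wedge z_x)k$ into $(W\wedge z_x)\,z_x'\cdot\nabla k$. The claim then follows from
$(W\wedge z_x)z_x'+(z_x\wedge z_x')W+(z_x'\wedge W)z_x=0$.

Take $w=(\tilde\vp-\vp)\bn$, and pass to the constant-speed parameter of the first curve. Then $\|\rho\|_2\approx\|\tilde\vp-\vp\|_2$. By \eqref{Vsmooth} and interpolation, the $L^2$ norm of \eqref{lin} is at most $C(M')\|\tilde\vp-\vp\|_{H^2}^2\le C(M')\|\rho\|_2^{3/2}$. Symmetrizing in $x,x'$, we find
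$$\frac d{dt}\|\rho\|_2^2\le\frac12\iint(\rho-\rho')^2(\p_x+\p_{x'})k\,dx\,dx'+\int\lambda_x\rho^2dx+C(M')\|\rho\|_2^{5/2}.$$
Moreover
$$(\p_x+\p_{x'})k\,dy=|\zeta|^{-\al-2}\Re\big(\bar\zeta(1-e^{if(1)})\big)d\mu=O(o_0^2)|d\mu| .$$
So the first two terms are $O(B_0^2\|\rho\|_2^2)$. The third is at most $\|\rho\|_2^2$ while $\|\rho\|_2$ is small, and Gronwall's inequality concludes the proof.
\end{proof}

\section{A Strichartz estimate}

This section concerns a linear equation. Fix $\eta>0$, let $N$ be large, and let $R\approx N^\eta$ be a power of two. Let $\om_N$ be a real function supported in $[N/20,20N]$, with $|\om_N^{(j)}|\ls_jN^{\al-j}$ for all $j$ and $\om_N''\approx N^{\al-2}$ on $[N/10,10N]$. Let $I\ni t_0$ be an interval with $|I|\le\min(1,N^{1-\al})$, and let $b\in C(I;C^\infty(\T))$ be real. Put
$$\cP=\p_t-i\om_N(D)-b\p_x,\qquad \|u\|_X=\|u(t_0)\|_2+\|\cP u\|_{L^1(I;L^2)} .$$
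We write $P$ for the positive-frequency part of $P_N$.

\begin{prop}\label{str}
Suppose that for each integer $n\in[N/9,9N]$ the problem
\begin{equation}\label{eik}
S_t=\om_N(S_x)+bS_x,\qquad S(t_0,x)=nx,
\end{equation}
has a solution $S^n$ on $I$ with $S^n-nx$ smooth and periodic in $x$. Suppose also that, for a function $\gamma$ independent of $n$,
$$\|b_x(t)\|_\infty+N^{\al-2}\|S^n_{xx}(t)\|_\infty\le\gamma(t),\qquad\int_I\gamma\,dt\le R^{-3}.$$
Then $\|Pu\|_{L^4(I;L^\infty)}\ls_\eta RN^{\frac12-\frac\al4}\|u\|_X$ for all $u\in C^1(I;C^\infty(\T))$.
\end{prop}

\begin{proof}
The energy inequality gives $\|u\|_{L^\infty L^2}\ls\|u\|_X$. We also allow $n=0$, with $S^0=0$. Let $p^n=S^n_x$. The difference $d=p^n-p^{n'}$ solves $d_t=(cd)_x$ with $c=b+\int_0^1\om_N'(p^{n'}+\tau d)d\tau$, and $|c_x|\ls\gamma$. Hence
\begin{equation}\label{sep}
p^n-p^{n'}=(n-n')(1+O(R^{-3})).
\end{equation}
In particular $p^n\in[N/10,10N]$ for $n\ne0$. Let $h$ be the convolution kernel of $\om_N(D)$ on $\R$, so that $\int|y|^j|h|dy\ls N^{\al-j}$. We write $u\in\cC(n,K)$ if $e^{-iS^n}u$ has frequencies in $[-K,K]$ at all times.

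\emph{Step 1: commutators.} For $\chi\in C_c^\infty(\R)$ with inverse Fourier transform $\check\chi$, we claim that
\begin{equation}\label{comm}
\big\|[\cP,e^{iS^n}\chi(D)e^{-iS^n}]\big\|_{L^2\to L^2}\ls\gamma(t)\int_\R(|\check\chi|+|y\check\chi'|)\,dy .
\end{equation}
Indeed, omitting the index $n$ and using \eqref{eik},
$$e^{-iS}\cP(e^{iS}w)=w_t-bw_x-i\int h(y)\big[e^{i(S(x-y)-S(x))}w(x-y)-e^{-ip(x)y}w(x)\big]dy .$$
Replacing $S(x-y)-S(x)$ by $-p(x)y$ changes this operator by one of norm $O(\gamma)$. The integral then becomes
$$-\int_0^1\!\!\int yh(y)e^{-ip(x)y}w_x(x-\tau y)\,dy\,d\tau .$$
This is a superposition of translations followed by vector fields $c(x)\p_x$, and the Lipschitz constants of the coefficients have integral $O(\gamma)$. An integration by parts gives $\|[c\p_x,\chi(D)]\|\le\|c_x\|_\infty\int(|\check\chi|+|y\check\chi'|)$, which proves \eqref{comm}.

\emph{Step 2: a bilinear estimate.} There is a constant $C_0$ with the following property. If $1\le K\le N$, $n_1,n_2\in[N/9,9N]$, $n_1-n_2\ge C_0K$ and $u_j\in\cC(n_j,K)$, then
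\begin{equation}\label{bil}
\|Pu_1\,Pu_2\|_{L^2L^\infty}\ls N^{1-\al/2}\|u_1\|_X\|u_2\|_X .
\end{equation}
We may assume $\|u_j\|_X=1$. For $u=e^{iS}w\in\cC(n,K)$ put $m_u=|u|^2$ and $m_u^*=\rho*m_u$, where $\rho(y)=K(1+K|y|)^{-4}$. Since $w$ is reproduced by a Schwartz kernel at scale $1/K$,
\begin{equation}\label{peetre}
|w(x+y)|^2+K^{-2}|w_x(x+y)|^2\ls(1+K|y|)^4m_u^*(x).
\end{equation}
We have the conservation law
$$\p_tm_u=\p_x(J_u+bm_u)-b_xm_u+2\Re(\bar u\,\cP u),\qquad J_u=-i\int_0^1\!\!\int yh(y)\bar u(x+\tau y)u(x+\tau y-y)\,dy\,d\tau .$$
Expanding $S$ and $w$ at $x$ and using \eqref{peetre}, we get
\begin{equation}\label{flux}
J_u=\om_N'(p)m_u+O\big((N^{\al-2}K+N^{-1}\gamma)m_u^*\big),\qquad \|J_u\|_1\ls N^{\al-1}\|u\|_2^2 .
\end{equation}

Write $m_j,J_j$ for the quantities attached to $u_j$. Let $A$ be the periodic function of mean zero whose derivative is the periodization of $\rho$ minus its mean. Both $A$ and this mean are $O(1)$. The functional $\iint A(x-x')m_1(x)m_2(x')\,dx\,dx'$ is bounded. Up to terms whose time integral is $O(1)$, its derivative is
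$$-\iint A'(x-x')\big[(J_1+bm_1)(x)\,m_2(x')-m_1(x)\,(J_2+bm_2)(x')\big]dx\,dx' .$$
The constant part of $A'$ contributes $O(N^{\al-1}+\gamma)$, which also has time integral $O(1)$.

In the remaining part put $Y=\int m_1m_2^*\,dx$. Then $Y\ls K$, and $\int m_1^*m_2^*\,dx\ls Y$ because $\rho*\rho\ls\rho$. So the errors in \eqref{flux} contribute $O(N^{\al-2}KY+\gamma)$. The velocities $v_j=\om_N'(p^{n_j})+b$ satisfy
$$v_1(x)-v_2(x')\ge cC_0N^{\al-2}K-C\gamma|x-x'|$$
by \eqref{sep}. The last term contributes $O(\gamma)$, since the periodization of $|y|\rho(y)$ is $O(1)$. For $C_0$ large we conclude that $N^{\al-2}K\int_IY\,dt\ls1$. Finally $|Pu_j|^2\ls m_j^*$ by \eqref{peetre}, and $m_j^*$ varies by a bounded factor on intervals of length $1/K$. Thus $\|Pu_1Pu_2\|_\infty^2\ls KY$, and \eqref{bil} follows.

\emph{Step 3: decomposition.} Let $u\in\cC(n,K)$, and suppose $K'=K/R\ge4$. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)=1$, and $\tilde\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Put
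$$n_j=n+jK'/4,\qquad v_j=e^{iS^n}\chi(4D/K'-j)e^{-iS^n}u,\qquad |j|\le4R,$$
so that $u=\sum v_j$. We keep only the indices with $v_j\ne0$, and assume that $n_j\in[N/9,9N]$ for these. Define
$$\Pi_j=e^{iS^{n_j}}\tilde\chi(D/K')e^{-iS^{n_j}},\qquad \Pi_j'=e^{iS^n}\tilde\chi(D/K'-j/4)e^{-iS^n},\qquad u_j=\Pi_jv_j\in\cC(n_j,K').$$
By \eqref{comm}, each of these three kinds of operators commutes with $\cP$ up to $O(R\gamma)$. Plancherel's theorem and Minkowski's inequality therefore give
\begin{equation}\label{orth}
\sum_j\|u_j\|_X^2\ls\sum_j\|v_j\|_X^2\ls\|u\|_X^2 .
\end{equation}
The kernels of $\Pi_j$ and $\Pi_j'$ are concentrated at scale $1/K'$. By \eqref{sep} they differ only by a phase of size $O(R^{-3}K|y|)$. Hence $\|\Pi_j-\Pi_j'\|_{L^2\to L^2}\ls R^{-2}$. Since $\Pi_j'v_j=v_j$ and $\int R\gamma\le R^{-2}$, we get $\|v_j-u_j\|_X\ls R^{-2}\|v_j\|_X$, and so
\begin{equation}\label{rem}
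\Big\|u-\sum_ju_j\Big\|_X\ls R^{-1}\|u\|_X .
\end{equation}

\emph{Step 4: induction.} Let $\Lambda=N^{1-\al/2}$ and $K_l=4NR^{-l}$. Let $A_*$ be the best constant in $\|Pu\|_{L^4L^\infty}\le A_*\|u\|_X$. It is finite by Bernstein's inequality. Let $A_0$ be the best constant for functions with frequencies in $[N/4,4N]$; these belong to $\cC(0,K_0)$. Then $A_*\ls A_0$ by \eqref{comm} with $n=0$. For $l\ge1$, let $A_l$ be the best constant on the classes $\cC(n,K_l)$ with $\operatorname{dist}(n,[N/4,4N])\le lK_1$.

We stop at the first $l$ with $K_l\le4R\Lambda$. This $l$ is $O(1/\eta)$, so all the nonzero centers lie in $[N/9,9N]$. Bernstein's inequality gives $A_l\ls(R\Lambda)^{1/2}$ at this last level.

At each earlier level we apply Step 3. Comparing each term of the sum with the largest one, we have pointwise
$$\Big|\sum_jPu_j\Big|\ls\max_j|Pu_j|+R\max_{|j-j'|\ge4C_0}|Pu_j\,Pu_{j'}|^{1/2}.$$
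Bound the maxima by $\ell^4$ sums and use \eqref{bil}, \eqref{orth} and \eqref{rem}. This gives
$$A_l\ls A_{l+1}+R\Lambda^{1/2}+R^{-1}A_* .$$
Hence $A_*\ls_\eta R\Lambda^{1/2}+R^{-1}A_*$, and the last term is absorbed when $N$ is large.
\end{proof}

\section{Integration along rays}

We return to \eqref{angle}. Fix $\beta\in(\al/2,1)$ and define, now for all $y\in\R$,
$$B(t)=1+\|\vt\|_{C^\beta},\qquad o(y)=\min(1,B|y|^\beta),\qquad [g]=\sup_{x,y}\frac{\|\delta_{x,y}g\|_{C[0,1]}}{o(y)} .$$
Then $\int_\R o^2|d\mu|\ls B^2$, $B_0\ls B$, and $[\vt]+[\vt_{\le K}]\ls1$. Since $\tilde\Phi$ vanishes to third order,
\begin{equation}\label{Fb}
\|a_x\|_\infty+\|F\|_\infty\ls B^2,\qquad \|F\|_{C^\beta}\ls B^3 .
\end{equation}

The quadratic part of $\Phi$ is $\Phi_2(f)=-\frac12f(1)^2+\frac{\al+1}2\av{f^2}-\frac{\al+2}2\av f^2$. By scaling, $\int_\R\delta g(\tau)^2d\mu=\tau^\al\int_\R\delta g(1)^2d\mu$. So the first two terms cancel on integration, and
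$$\int_\R\Phi_2(\delta g)\,d\mu=Q(g,g),\qquad Q(g_1,g_2)=-\frac{\al+2}2\int_\R\av{\delta g_1}\av{\delta g_2}\,d\mu .$$
We have $|Q(g_1,g_2)|\ls B^2[g_1][g_2]$. Now write
$$a_x\equiv Q(\vt,\vt)+Z,\qquad Z=\int_\R\Psi(\delta\vt)\,d\mu,\qquad \Psi(g)=\mathbf 1_{|y|<\pi}\Phi(\delta x+g)-\Phi_2(g).$$
Denote derivatives with respect to $g\in C[0,1]$ by primes. As $\Phi$ is even, $\Phi-\Phi_2$ vanishes to fourth order. Hence
\begin{equation}\label{Psi}
|\Psi(g)|\ls o^2,\qquad\|\Psi'(g)\|\ls o,\qquad\|\Psi''(g)\|\ls o^2\qquad\text{if }\|g\|\ls o(y).
\end{equation}

Given a large $N$, let $N_1=N/128$, and let $b$ be the function of mean zero with
$$b_x=Q(\vt_{\le N_1},\vt_{\le N_1})+\sum_{1\le K\le N_1}P_KZ .$$

\begin{lem}\label{trunc}
The function $b$ is well defined, $\|b_x\|_\infty\ls B^2$, and $\|a-b\|_\infty\ls N^{-1}B^2$.
\end{lem}

\begin{proof}
We have $\int_\R(1-e^{-i\xi y})(1-e^{-i\xi'y})d\mu=i(\om(\xi)+\om(\xi')-\om(\xi+\xi'))$. Let $W''=\om$ and $W(0)=W'(0)=0$. Averaging this identity, we find that the symbol of $Q$ is a constant times
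$$q(\xi,\xi')=\frac{W'(\xi)}\xi+\frac{W'(\xi')}{\xi'}+\frac{W(\xi)+W(\xi')}{\xi\xi'}-\frac{W(\xi+\xi')}{\xi\xi'} .$$
It is homogeneous of degree $\al$ and vanishes when $\xi+\xi'=0$. Thus $Q$ takes values of mean zero, and $b$ is well defined. The bound for $b_x$ follows from $|Z|\ls B^2$ and the bound for $Q$.

Away from the axes, the sum of the first three terms of $q$ is smooth and vanishes on $\xi+\xi'=0$. Also $W(\xi)/\xi\in H^{3/2}_{loc}$. So $q/(\xi+\xi')$ is locally in $H^{3/2}(\R^2)$ there, and hence is locally the Fourier transform of an $L^1$ function. By scaling, for $K'\approx K$,
$$\|\p_x^{-1}Q(\vt_K,\vt_{K'})\|_\infty\ls K^{\al-1}\|\vt_K\|_\infty\|\vt_{K'}\|_\infty\ls K^{-1}B^2 .$$
The function $Q(\vt_K,\vt_{\le K/8})$ is $O(B^2)$ and has frequencies of size $K$, so its primitive obeys the same bound. So does the primitive of $P_KZ$. We conclude by summing over $K>N_1$.
\end{proof}

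\begin{lem}\label{ray}
Let $\dot x=-\om'(p)-b(t,x)$ and $\dot p=b_x(t,x)p$, with $p(t)\in[N/10,10N]$. Put $L=\log^2N$. Then
$$b_{xx}(t,x(t))=\dot\Gamma(t)+E(t),\qquad|\Gamma|\ls LN^{1-\al}B^2,\qquad|E|\ls L\max(1,N^{1-\al})B^4 .$$
\end{lem}

\begin{proof}
Let $v(t)=\om'(p)$ and $r(t)=(b-a)(t,x(t))=O(B^2/N)$. The ray is an integral curve of
$$\cD=\p_t-(a(t,x)+v(t)+r(t))\p_x .$$

\emph{Step 1: dyadic pieces.} Let $K\le N$ and $g=\kappa_K*\vt$, where $\kappa_K=K\kappa(K\cdot)$ and $\hat\kappa$ is supported in $\frac12\le|\xi|\le2$. We allow $\kappa$ to depend on $p$. We claim that
\begin{equation}\label{block}
\cD g=i(\om(D)-vD)g+e,\qquad\|g\|_\infty\ls\min(1,K^{-\beta}B),\qquad[g]\ls1,\qquad\|e\|_\infty+[e]\ls B^2,
\end{equation}
with constants controlled by Schwartz seminorms of $\kappa$ and $p\p_p\kappa$. Indeed,
$$e=\kappa_K*F-rg_x+\dot p\,(\p_p\kappa)_K*\vt+\int\p_h\big[\kappa_K(h)(a(x-h)-a(x))\big](\vt(x-h)-\vt(x))\,dh,$$
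where the integral is $[\kappa_K*,a\p_x]\vt$. The $x$-derivative of this commutator is $[\kappa_K'*,a\p_x]\vt-a_xg_x$. So \eqref{Fb} gives $\|e\|_\infty+K^{-1}\|e_x\|_\infty\ls B^2\min(1,K^{-\beta}B)$. The same bound without the factor $B^2$ holds for $g$. Since $\min(1,K^{-\beta}B)\min(1,K|y|)\le o(y)$, this proves \eqref{block}.

\emph{Step 2: a chain rule.} We need to differentiate in $t$ the values at $x(t)$ of
$$Q(g_1,g_2)\qquad\text{and}\qquad\int_\R\Psi'(\delta g_1)\delta g_2\,d\mu,\qquad\text{where }[g_1]+[g_2]\ls1 .$$
Change variables by the flow of $\cD$, both in the integral over $x(t)-y$ and in the averages over the segment from $x(t)-y$ to $x(t)$. The derivative then consists of two kinds of terms.

In the first kind, one of the functions $g_1$, $g_2$, $x$ is differentiated by $\cD$. For $|y|<\pi$ we have $\|\delta\cD x\|\ls B^2|y|\ls B^2o$, so the term coming from $x$ is $O(B^4)$.

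The second kind comes from the measures. The flow changes lengths at relative rate at most $\|a_x\|_\infty\ls B^2$. Therefore $d\mu$ and the probability measure $d\tau$ change at relative rate $O(B^2)$, and the endpoints $y=\pm\pi$ move with speed $O(B^2)$. With any probability measure in place of $d\tau$, the functionals $\Phi$ and $\Phi_2$ are still smooth and even. Hence the integrands, and their derivatives with respect to this measure, are $O(o^2)$. These terms are also $O(B^4)$.

Thus, up to $O(B^4)$, the derivative is obtained by letting $\cD$ act on $g_1$ and on $g_2$.

\emph{Step 3: the quadratic part.} Let $1\le K'\le K\le N_1$. On the region $\frac14\le|\xi|/K,\,|\xi'|/K'\le4$, consider
$$\Omega(\xi,\xi')=\frac{\om(\xi)+\om(\xi')}{\xi+\xi'}-\om'(p).$$
The quotient is the mean of $\om'$ between $-\xi'$ and $\xi$. Since $\om'$ increases with $|\xi|$ and $8K\le p$,
$$|\Omega|\ge\om'(p)-\om'(4K)\gtrsim K^{\al-1}+N^{\al-1}.$$
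Applying $\xi\p_\xi$, $\xi'\p_{\xi'}$ and $p\p_p$ to $\Omega$ one or more times gives $O(K^{\al-1}+N^{\al-1})$. To see this, rescale to $K=1$, and use the mean value representation near $\xi+\xi'=0$ and the quotient elsewhere. Consequently, on the Fourier support of $\vt_K\otimes\vt_{K'}$,
$$\frac1\Omega=N^{1-\al}\iint\kappa(h,h';p)\,e^{-i(h\xi/K+h'\xi'/K')}dh\,dh',$$
with $\kappa$ and $p\p_p\kappa$ bounded in the Schwartz class. Define
$$\Gamma_{K,K'}=N^{1-\al}\iint\kappa(h,h';p)\,Q\big(\vt_K(\cdot-h/K),\vt_{K'}(\cdot-h'/K')\big)(x(t))\,dh\,dh' .$$
The translates satisfy \eqref{block} with constants polynomial in $h,h'$. So $|\Gamma_{K,K'}|\ls N^{1-\al}B^2$. When we differentiate by Step 2, the main terms of \eqref{block} multiply the symbol by $i(\xi+\xi')\Omega$. Therefore
$$\dot\Gamma_{K,K'}=\p_xQ(\vt_K,\vt_{K'})(x(t))+O(N^{1-\al}B^4).$$
There are $O(L)$ pairs $K,K'$.

\emph{Step 4: the remainder.} Let $K\le N_1$ and let $\kappa_K$ be the kernel of $P_K$. In
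$\p_xP_KZ(x)=\int\kappa_K'(h)(Z(x-h)-Z(x))dh$
we expand $\Psi(\delta_{x-h,y}\vt)$ to first order at $\delta_{x,y}\vt$. By \eqref{Psi} the remainder is $O(o^2B^2|h|^{2\beta})$. We also replace $\Psi'(\delta\vt)$ by $\Psi'(\delta\vt_{\le K})$, which differs from it by $O(o^2K^{-\beta}B)$. This gives
$$\p_xP_KZ=\int_\R\Psi'(\delta\vt_{\le K})\,\delta\p_x\vt_K\,d\mu+O(K^{1-2\beta}B^4).$$
Note that $K^{1-2\beta}\le\max(1,N^{1-\al})$.

Let $g=\Omega(D,0)^{-1}\vt_K$. The bounds on $\Omega$ hold also for $\xi'=0$, so $N^{\al-1}g$ is as in Step 1. Moreover $i(\om(D)-vD)g=\p_x\vt_K$. Define
$$\Gamma_K=\int_\R\Psi'(\delta\vt_{\le K})\,\delta g\,d\mu\,\Big|_{x=x(t)}=O(N^{1-\al}B^2).$$
By Steps 1 and 2,
$$\dot\Gamma_K=\int_\R\Psi'(\delta\vt_{\le K})\,\delta\p_x\vt_K\,d\mu+\int_\R\Psi''(\delta\vt_{\le K})(\delta\cD\vt_{\le K},\delta g)\,d\mu+O(N^{1-\al}B^4).$$
By \eqref{Psi} and \eqref{block}, the second integral is bounded by a constant times
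$$B^2N^{1-\al}\min(1,K^{-\beta}B)\sum_{1\le K'\le K}\Big[\big(K'^\al+K'N^{\al-1}\big)K'^{-\beta}B\log N+B^2\Big].$$
Since $\al<2\beta<2$, this is $O((N^{1-\al}+K^{1-2\beta})B^4\log N)$. We finish by summing over $K$.
\end{proof}

\begin{prop}\label{disp}
Assume $\int_0^TB^4dt\le1$. For $\al/2\le\sigma\le m-1$, $\eta>0$ and all $N\ge1$,
$$\|\vt_N\|_{L^4(0,T;L^\infty)}\ls_\eta N^{\frac12-\frac{\min(\al,1)}4-\sigma+2\eta}\,(1+\|\vt(0)\|_{H^\sigma}).$$
\end{prop}

\begin{proof}
We may assume that $N$ is large. With $R\approx N^\eta$, split $[0,T]$ into $O(R^4\max(1,N^{\al-1}))$ intervals $I$ such that
$$|I|\le\int_IB^4dt\le R^{-4}\min(1,N^{1-\al}).$$
On each of them let $t_0$ be a point where $B$ is smallest. We apply Proposition \ref{str} with $\om_N(\xi)=\om(\xi)-\om'(N)\xi$, smoothly cut off outside $[N/10,10N]$, and with transport coefficient $b+\om'(N)$.

The solution of \eqref{eik} exists as long as $p=S_x$ remains Lipschitz. Along characteristics $\dot p=b_xp$, so $p$ stays in $[N/10,10N]$, and the characteristics are the rays of Lemma \ref{ray}. Along them $Y=p_x/p$ solves
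$$\dot Y=p\,\om''(p)Y^2+b_xY+b_{xx},\qquad Y(t_0)=0 .$$
Thus $V=N^{\al-1}(Y-\Gamma)$ satisfies
$$|V(t_0)|\le C_1LB(t_0)^2,\qquad|\dot V|\ls V^2+L^2\max(1,N^{\al-1})B^4 .$$
While $|V|\le2C_1LB(t_0)^2$, the choice of $t_0$ gives $V^2\ls L^2B^4$. Hence $\int|\dot V|\ls L^2R^{-4}\ll1$, and this bound on $V$ persists throughout $I$. It follows that $S^n$ exists on $I$ and that $N^{\al-2}\|S^n_{xx}\|_\infty\ls LB^2$. The hypothesis of Proposition \ref{str} holds with $\gamma=CLB^2$.

Let $u$ be the positive-frequency part of $\vt_{N/2}+\vt_N+\vt_{2N}$. It is obtained from this sum by a smooth multiplier at scale $N$, whose commutator with $b\p_x$ is $O(B^2)$. By Proposition \ref{energy} and Lemma \ref{trunc}, $\|u\|_X\ls N^{-\sigma}(1+\|\vt(0)\|_{H^\sigma})$. Since $\vt_N=2\Re Pu$, the result follows by summing fourth powers over the intervals.
\end{proof}

\section{Local well-posedness for $s>s_\al$}

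We can now prove the main result. Every simple closed curve of class $H^s$ is covered by it, for a suitable chart.

\begin{thm}\label{main}
Let $0<\al<2$ and $s>s_\al$, with $s_\al$ given by \eqref{sal}. Fix a chart, $r_1<r_0$ and $A>0$, and let
$$U=\{\vp_0\in H^s(\T):\ \|\vp_0\|_{H^s}\le A,\ \|\vp_0\|_\infty\le r_1\}.$$
There is $T>0$ such that for each $\vp_0\in U$ the equation \eqref{graph} has a solution $\Sigma_t\vp_0$ in $C([0,T];H^s)$ with initial value $\vp_0$. It is the only such solution in $L^\infty(0,T;H^s)$. The solution map is continuous from $U$ to $C([0,T];H^s)$, and
\begin{equation}\label{Lip}
\sup_{0\le t\le T}\|\Sigma_t\vp_0-\Sigma_t\tilde\vp_0\|_2\le C\|\vp_0-\tilde\vp_0\|_2\qquad\text{for }\vp_0,\tilde\vp_0\in U .
\end{equation}
\end{thm}

\begin{proof}
Take $m\ge\max(10,s+1)$ and $\sigma=s-1$. Since $s_\al=\frac{3+\al}2-\frac{\min(\al,1)}4$, we can choose $\beta>\al/2$ and $\eta>0$ with
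$$\beta+\eta<1,\qquad\sigma>\beta+3\eta+\tfrac12-\tfrac14\min(\al,1).$$
Let $M-1$ bound the $C^1$ norm on $U$.

\emph{Uniform bounds.} Let $\vp_0\in U\cap H^m$. Suppose that on $[0,T]$ the regular solution is a graph and satisfies
$$\|\vp\|_{C^1}\le M,\qquad\|\vp\|_\infty\le\tfrac12(r_0+r_1),\qquad\int_0^TB^4dt\le1 .$$
By Proposition \ref{energy}, $\vp$ is bounded in $H^s$. By \eqref{Vsmooth}, $\vp_t$ is bounded in $L^2$. Interpolation gives $\|\vp(t)-\vp_0\|_{C^1}\ls T^c$ for some $c>0$. By Proposition \ref{disp}, $\vt$ is bounded in $L^4(0,T;C^{\beta+\eta})$. Since $B\ls1+\|\vt\|_{C^{\beta+\eta}}^{\beta/(\beta+\eta)}$, H\"older's inequality gives $\int_0^TB^4\ls T^c$.

All three assumptions therefore improve if $T$ is small in terms of $U$. Proposition \ref{energy} and \eqref{tameq} also give
\begin{equation}\label{high}
\|\vp(t)\|_{H^m}\ls1+\|\vp_0\|_{H^m}.
\end{equation}
By continuity, the regular solution exists and obeys all these bounds up to a time $T$ depending only on $U$.

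The set $U\cap H^m$ is convex, and \eqref{high} is uniform on any segment in it. Dividing a segment into short pieces and applying Proposition \ref{stab} to each, we obtain \eqref{Lip} for data in $U\cap H^m$.

\emph{Existence and continuity.} We use the argument of Bona and Smith \cite{BS}. For $\vp_0\in U$ and $K$ large, $P_{\le K}\vp_0$ lies in a slightly larger set of the same form, to which we apply the above. Let $d_K=\Sigma_tP_{\le2K}\vp_0-\Sigma_tP_{\le K}\vp_0$. By \eqref{Lip} and \eqref{high},
$$K^s\|d_K\|_2+K^{s-m}\|d_K\|_{H^m}\ls c_K:=K^s\|P_{2K}\vp_0\|_2+K^{s-m}(1+\|P_{\le2K}\vp_0\|_{H^m}).$$
The sequence $c_K$ is square summable, with uniformly small tails when $\vp_0$ ranges over a compact subset of $U$. Since
$$\|P_{K'}d_K\|_{H^s}\ls\min\big((K'/K)^s,(K/K')^{m-s}\big)c_K,$$
Young's inequality shows that $\Sigma_tP_{\le K}\vp_0$ converges in $C([0,T];H^s)$, uniformly on compact subsets of $U$. The limit solves \eqref{graph} by \eqref{Vsmooth}. It inherits \eqref{Lip} and the semigroup property. Each map $\vp_0\mapsto\Sigma_tP_{\le K}\vp_0$ is continuous, by interpolation between \eqref{Lip} and \eqref{high}. Hence the limit is continuous too.

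\emph{Uniqueness.} We use Bressan's argument for Lipschitz semigroups \cite{Br}. Let $\vp$ be any solution bounded in $H^s$. It is Lipschitz in $L^2$, hence continuous in $H^{s'}$ for $s'<s$. By \eqref{Vsmooth} it is $C^1$ in $L^2$. Enlarge $U$ so that it contains the values of $\vp$ and their short-time evolutions. For small $t$ and $0\le\tau<t$, \eqref{Lip} gives
$$\|\Sigma_{t-\tau-h}\vp(\tau+h)-\Sigma_{t-\tau}\vp(\tau)\|_2\le C\|\vp(\tau+h)-\Sigma_h\vp(\tau)\|_2 .$$
Both functions of $h$ on the right have derivative $\cV(\vp(\tau))$ at $h=0$. So the continuous map $\tau\mapsto\Sigma_{t-\tau}\vp(\tau)$ has right derivative zero and is constant. Thus $\vp(t)=\Sigma_t\vp(0)$. Iteration covers $[0,T]$.
\end{proof}

\section{Sharpness for $0<\al\le1$}

We use the chart $z=(1+\vp)e^{ix}$, $r_0=\frac12$, in which $\vp=0$ is the stationary disc. The next theorem shows that for $s<s_\al$ the estimate \eqref{Lip} fails in every $H^s$ neighborhood of the disc, for every $T$ and $C$. The proof compares two envelope solitons whose phases drift apart. This mechanism comes from Kenig, Ponce and Vega \cite{KPV}; see \cite{CCT} for its use through a Schr\"odinger approximation.

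\begin{thm}\label{sharp}
Let $0<\al\le1$, $0<T\le1$ and $C>0$. There are regular solutions $\vp^{(N)},\tilde\vp^{(N)}$ of \eqref{graph} on $[0,T]$, with smooth data, which tend to $0$ in $C([0,T];H^s)$ as $N\to\infty$ for every $s<\frac32+\frac\al4$, and which satisfy
$$\|\vp^{(N)}(T)-\tilde\vp^{(N)}(T)\|_2>C\|\vp^{(N)}(0)-\tilde\vp^{(N)}(0)\|_2 .$$
\end{thm}

\begin{proof}
Put $\ep=N^{-\al/2}$, $\Lambda=\ep N$ and $\mathfrak n=\ep N^{-1}\Lambda^{-1/2}=N^{-\frac32-\frac\al4}$. Call a function \emph{negligible} if its $L^2$ norm is $O(\ep\mathfrak n\log N)$.

\emph{Step 1: expansion of $\cV$.} Suppose that
\begin{equation}\label{size}
\|\p_x^j\vp\|_\infty\ls\ep N^{j-1}\quad(0\le j\le2),\qquad\|\vp\|_{H^j}\ls N^j\mathfrak n\quad(-1\le j\le m).
\end{equation}
Let $r=1+\vp$, and let primes on $r$ and $\vp$ denote evaluation at $x-y$. With $k_0=|2\sin(y/2)|^{-\al}$ and $\Delta=(\vp-\vp')/(2\sin(y/2))$, we have
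$$r\cV(\vp)=\int_{-\pi}^\pi\big[(r'r_x-rr_x')\cos y-(rr'+r_xr_x')\sin y\big](rr'+\Delta^2)^{-\al/2}k_0\,dy .$$
We have $|\Delta|\ls\ep(1+N|y|)^{-1}$ and $N|\vp-\vp'|+|\vp_x-\vp_x'|\ls\ep\min(1,N|y|)$. The same bounds hold in $L^2_x$ with $N\mathfrak n$ in place of $\ep$. Expand
$$(rr'+\Delta^2)^{-\al/2}=(rr')^{-\al/2}-\tfrac\al2\Delta^2+O(\ep^2\Delta^2).$$

The term $(\vp_x-\vp_x')\Delta^2$ contributes $O(\ep^2N^\al\mathfrak n)=O(\mathfrak n)$, so its $O(\ep^2)$ correction is negligible. The other nonlinear terms are negligible for the following reasons.
\begin{itemize}
\item Those containing $\vp_x-\vp_x'$ times $\vp$ or $\vp'$, or $\vp_x(\vp-\vp')$, contribute $O(\ep\mathfrak n\int\min(1,N|y|)k_0\,dy)$.
\item Those containing $\Delta^2\sin y$ contribute $O(\ep\mathfrak nN^{\al-1})$.
\item In $\vp_x\int\vp_x'k_0\sin y\,dy$ we integrate by parts and get $O(\ep\mathfrak n)$, since $k_0\sin y$ has bounded variation.
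\item The remaining terms with $\sin y$ contribute $O(\ep^2\mathfrak n+\ep\mathfrak n/N)$.
\end{itemize}

By \eqref{lin}, the linear part has symbol $i\xi(\int(1-\cos\xi y)k_0\,dy+\text{const})$. The derivative of $k_0-|y|^{-\al}$ has bounded variation. So by \eqref{symb} this symbol is $i(\om(\xi)+c\xi)+O((1+|\xi|)^{-1})$ for some constant $c$. The division by $r$ has a negligible effect. So does replacing the weight in the cubic term by $|y|^{-2-\al}$ on $\R$. Hence, up to a negligible error,
\begin{equation}\label{expand}
\cV(\vp)=i\om(D)\vp+c\vp_x+\mathcal N(\vp),\qquad\mathcal N(\vp)=-\frac\al6\p_x\int_\R\frac{(\vp-\vp')^3}{|y|^{2+\al}}dy .
\end{equation}

\emph{Step 2: approximate solutions.} Let $c_0=\al c_\al$ and $c_1=\al\int_\R(1-\cos y)^2|y|^{-2-\al}dy$. Both are positive. For $\nu\ge1$, the function
$$A_\nu(t,X)=\sqrt{c_0/c_1}\;\nu\operatorname{sech}(\nu X)\,e^{-ic_0\nu^2t/2}$$
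solves $\p_tA_\nu=-i(\frac{c_0}2\p_X^2A_\nu+c_1|A_\nu|^2A_\nu)$. In Steps 2 and 3 constants may depend on $\nu$. Let $A$ be the periodization in $x$ of $\ep N^{-1}A_\nu\big(t,\Lambda(x+(\om'(N)+c)t)\big)$, and let $\chi=Nx+(\om(N)+cN)t$.

In $\mathcal N(2\Re Ae^{i\chi})$ we may treat $A$ as constant, equal to $A(t,x)$. The $L^2$ error is at most a constant times
$$\ep^2N^{-1}\mathfrak n\int_\R\min(1,N|y|)^2\,\Lambda|y|\,\frac{dy}{|y|^{2+\al}}\ls\ep\mathfrak n .$$
The result is $2\Re\big[N^{2+\al}(-ic_1|A|^2Ae^{i\chi}+ic_3A^3e^{3i\chi})\big]$ for some constant $c_3$. Define
$$\vp^{app}=2\Re\Big[Ae^{i\chi}-\frac{c_3}{\om(3)}N^2A^3e^{3i\chi}\Big].$$
It satisfies \eqref{size}, and we claim that $\p_t\vp^{app}-\cV(\vp^{app})$ is negligible for $0\le t\le1$.

For the first harmonic, expand $\om$ to second order at $N$. The remainder contributes $O(N^{\al-3}\Lambda^3\mathfrak n)=O(\ep\mathfrak n)$. The other terms cancel by the equation for $A_\nu$, because $\om''(N)\Lambda^2=c_0$ and $N^\al\ep^2=1$. Periodization causes only exponentially small errors.

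The second term of $\vp^{app}$ has relative size $\ep^2$, so its effect on $\mathcal N$ is negligible. It cancels the third harmonic because $3\om(N)-\om(3N)=-\om(3)N^\al$. The variation of its amplitude leaves an error $O(\ep^2N^{\al-1}\Lambda\mathfrak n)=O(\ep\mathfrak n)$. This proves the claim.

\emph{Step 3: exact solutions.} Let $\vp^\tau$ be the regular solution with $\vp^\tau(\tau)=\vp^{app}(\tau)$, and let $\beta=9\al/16$. Suppose that for all $0\le\tau\le t\le T_*\le1$ these solutions exist and
\begin{equation}\label{boot}
\|\vp^\tau(t)-\vp^{app}(t)\|_{C^{1+\beta}}\le\tfrac14 .
\end{equation}
For each of them $o_0(y)\ls|y|^\beta+\ep\min(1,N|y|)$, so $B_0^2\ls1+\ep^2N^\al\ls1$. Proposition \ref{energy} and \eqref{tameq} give $\|\vp^\tau(t)\|_{H^m}\ls N^m\mathfrak n$. By Proposition \ref{stab},
$$\limsup_{h\to0^+}h^{-1}\|\vp^{\tau+h}(t)-\vp^\tau(t)\|_2\ls\|(\p_t\vp^{app}-\cV(\vp^{app}))(\tau)\|_2 .$$
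Since $\vp^t(t)=\vp^{app}(t)$, integration in $\tau$ shows that $\vp^\tau(t)-\vp^{app}(t)$ is negligible.

Interpolating between $L^2$ and $H^m$, and using $(\frac32+\beta)/m<\frac14$, we bound the left side of \eqref{boot} by a constant times
$$(\ep\log N)^{3/4}N^{\frac32+\beta}\mathfrak n=N^{-\al/16}(\log N)^{3/4}.$$
For large $N$ this improves \eqref{boot}. The $H^m$ bound, which is uniform in $\tau$, then lets us continue up to $T_*=1$. In particular, interpolation gives $\|\vp^0(t)\|_{H^s}\ls N^s\mathfrak n$ for $0\le s\le m$, and this tends to zero if $s<s_\al$.

\emph{Step 4: conclusion.} Let $\vp^{(N)}$ and $\tilde\vp^{(N)}$ be the solutions $\vp^0$ with parameters $\nu$ and $\tilde\nu$, where $\tilde\nu^2=\nu^2+2\pi/(c_0T)$. For each $t\in[0,T]$,
$$\lim_{N\to\infty}\mathfrak n^{-1}\|\vp^{(N)}(t)-\tilde\vp^{(N)}(t)\|_2=\sqrt2\,\|A_\nu(t)-A_{\tilde\nu}(t)\|_{L^2(\R)} .$$
At $t=0$ the right side is $O((\tilde\nu-\nu)\nu^{-1/2})=O(T^{-1}\nu^{-3/2})$. At $t=T$ the two solitons have opposite phases, so it is at least $c\nu^{1/2}$. These last constants do not depend on $\nu$. The theorem follows by taking first $\nu$ and then $N$ large.
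\end{proof}

\end{document}
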